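# On the uniqueness and stability of BSDEs with generators discontinuous in $z$: Markovian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study backward stochastic differential equations (BSDEs) whose generator $g(z)$ is only Borel and of linear growth, with Markovian terminal values at the exit time from a bounded domain. For a one-dimensional Brownian motion, we prove that the Filippov solution is unique for all such terminal values if and only if $g$ agrees almost everywhere with a locally Riemann integrable function. We also prove that, for every Borel $g$, the solutions with mollified generators converge. Both results come from a complete description of the limits of these equations, which are in general fully nonlinear. In higher dimensions both results fail, but rapidly oscillating periodic generators still have a limit.

## 1 Introduction

Nonlinear BSDEs were introduced by Pardoux and Peng [24] in 1990, for Lipschitz generators. In 1997, Lepeltier and San Martin [21] obtained existence for continuous generators of linear growth. In 2008, Jia [18] proved uniqueness when the generator is uniformly continuous in $z$. Generators discontinuous in $y$ were treated by Jia [17], Halidias and Kloeden [13] and Bahlali et al. [2]. Note that all these generators are continuous in $z$. For discontinuities in $z$ there are existence results. Heyne et al. [15] constructed minimal supersolutions for lower semicontinuous generators, and Hamadène and Mu [14] solved a discontinuous system arising from a game with bang-bang controls.

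In the Markovian case, the BSDE with generator $g(z)$ corresponds to the equation
$$u_t=\tfrac12\Delta u+g(Du).\tag{1.1}$$
Comparison theorems for operators discontinuous in the gradient were proved by Ishii [16] and by Morfe and Souganidis [22]. They require the upper and lower operators to agree on certain subspaces of Hessians, and for (1.1) this forces $g$ to be continuous. See also Ohavi [23] for a recent result under structural conditions. In one dimension, $u_x$ solves a viscous conservation law. Inviscid conservation laws whose flux has jumps in the unknown were studied by Carrillo [4] and Bulíček et al. [3].

Discontinuities in $z$ appear whenever a cost or a control switches at a threshold of the hedging position. This leads to two questions which, to our knowledge, have remained open even in the Markovian case. Which discontinuous generators give a unique solution? Do the solutions converge when a measurable generator is smoothed? We answer both for a one-dimensional Brownian motion and the exit time from a bounded interval.

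- Uniqueness among all adapted Filippov solutions holds for all Markovian data if and only if $g$ agrees a.e. with a function that is continuous a.e. (Theorem 6.1). This also gives uniqueness on a fixed horizon for payoffs such as calls and puts (Corollary 6.2).
- Mollified solutions converge for every Borel $g$ of linear growth (Corollary 5.3). More generally, we find a necessary and sufficient condition on a sequence of generators for the solutions to converge, and we compute the limit equation (Theorem 5.2).

Both statements are false in every dimension $d\ge2$ (Proposition 6.3). The argument differs from the continuous theory in the following respects.

(i) The class of equations (1.1) is not closed. For example, the generators $\cos(nz)$ lead to
$$u_t=\operatorname{sgn}(u_{xx})\sqrt{1+u_{xx}^2/4}.$$
Thus the limit of the BSDEs is a second order BSDE, of the type considered by Cheridito et al. [5]. An analogous result holds in all dimensions (Theorem 5.4).

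(ii) Smooth test functions cannot detect a merely measurable $g$. We compare instead with travelling solutions $ct+\psi(x)$. This follows the idea of comparison with cones in Crandall et al. [6] and of adapted entropies in Audusse and Perthame [1]. The averaging of passage times used to describe $\psi$ is classical for oscillating ODEs (see Piccinini [25]).

(iii) Two solutions may touch along a whole interval on which both are affine. We show that this can cause difficulty only at countably many slopes, and then only at countably many times (Theorem 4.4).

Section 2 contains the definition of Filippov solutions and the basic estimates. In Section 3, we introduce relaxed generators and their profiles. Section 4 is devoted to a comparison theorem, and Section 5 to the limits of BSDEs. The uniqueness theorem and the counterexamples are proved in Section 6.

## 2 Filippov solutions and related properties

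Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration. Let $\mathcal S^2$ and $\mathcal H^2$ be the usual spaces of continuous adapted processes with $E\sup_t|Y_t|^2<\infty$ and predictable processes with $E\int|Z_t|^2dt<\infty$.

By *data* we mean a triple $(D,T,\varphi)$. Here $D\subset\mathbf R^d$ is a bounded smooth domain (an interval if $d=1$), $T>0$, and $\varphi\in C(\bar Q)$, where $Q=(0,T]\times D$. We write $\partial_pQ=\bar Q\setminus Q$, and use the same notation for smaller cylinders. For $x\in D$, set
$$X_t=x+B_t,\qquad \tau=\inf\{t:X_t\notin D\}\wedge T,\qquad \xi=\varphi(T-\tau,X_\tau).\tag{2.1}$$

For a locally bounded Borel function $g:\mathbf R^d\to\mathbf R$, define
$$g^*(z)=\lim_{r\downarrow0}\operatorname*{ess\,sup}_{|y-z|<r}g(y),\qquad g_*(z)=\lim_{r\downarrow0}\operatorname*{ess\,inf}_{|y-z|<r}g(y).$$
Then $g^*$ is upper semicontinuous, $g_*$ is lower semicontinuous, and $g_*\le g\le g^*$ a.e. We use the following assumptions.

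- (A1). $g$ is Borel and $|g(z)|\le M(1+|z|)$ for some constant $M$.
- (A2). $g_*=g^*$ Lebesgue-a.e.

Note that (A2) holds if and only if $g$ agrees a.e. with a function that is continuous a.e. The next definition is the usual one for discontinuous differential equations (Filippov [12]).

**Definition 2.1** A pair $(Y,Z)\in\mathcal S^2\times\mathcal H^2$, with $Z=0$ after $\tau$, is a *Filippov solution* of the BSDE $(g,\xi,\tau)$ if there is a progressively measurable $\theta$ such that
$$Y_t=\xi+\int_{t\wedge\tau}^\tau\theta_s\,ds-\int_{t\wedge\tau}^\tau Z_s\,dB_s,\qquad t\in[0,T],\tag{2.2}$$
and $g_*(Z_s)\le\theta_s\le g^*(Z_s)$, $dP\times ds$-a.e. on $[0,\tau]$.

For continuous $g$ this is the ordinary BSDE. Let $\mathcal G_M$ be the set of locally Lipschitz functions satisfying (A1) with constant $M$. A *sequence of generators* always means a sequence in some $\mathcal G_M$. To a function $u$ on $\bar Q$ we associate the pair
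$$Y_t=u(T-t\wedge\tau,X_{t\wedge\tau}),\qquad Z_t=Du(T-t,X_t)1_{\{t<\tau\}}.\tag{2.3}$$

Following [21], for $g$ satisfying (A1) and $m>M$, we set
$$\overline g_m(z)=\sup_y\{g^*(y)-m|z-y|\},\qquad \underline g_m(z)=\inf_y\{g_*(y)+m|z-y|\}.$$
These are Lipschitz members of $\mathcal G_M$, and $\overline g_m\downarrow g^*$, $\underline g_m\uparrow g_*$.

Classical subsolutions and supersolutions of (1.1) on a bounded cylinder satisfy the comparison principle, because their gradients agree at an interior maximum of their difference. We use this fact freely.

**Lemma 2.2** *Fix data $(D,T,\varphi)$.*

*(i) For $g\in\mathcal G_M$, equation (1.1) has a unique solution $u^g\in C(\bar Q)\cap C^{1,2}(Q)$ equal to $\varphi$ on $\partial_pQ$. The associated pair (2.3) solves the BSDE $(g,\xi,\tau)$.*

*(ii) The set $\{u^g:g\in\mathcal G_M\}$ is relatively compact in $C(\bar Q)$ and bounded in $W^{1,2}_{q,\rm loc}(Q)$ for every $q<\infty$.*

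*(iii) Let $g_n$ be a sequence of generators with $u^{g_n}\to u$ uniformly. Let $a,b$ be Borel functions such that $a(z)\le\liminf g_n(z_n)$ and $\limsup g_n(z_n)\le b(z)$ whenever $z_n\to z$. Then*
$$a(Du)\le u_t-\tfrac12\Delta u\le b(Du)\quad\text{a.e. in }Q.\tag{2.4}$$
*The associated pairs converge in $\mathcal S^2\times\mathcal H^2$ to the pair associated with $u$. This pair satisfies (2.2) with $\theta_s=(u_t-\frac12\Delta u)(T-s,X_s)$.*

*Proof.* For Lipschitz $g$, the existence of $u^g$ is classical [20]. Every solution lies between the solutions for $\pm M(1+|z|)$, which are continuous on $\bar Q$ and equal $\varphi$ on $\partial_pQ$. Moreover, we can write $g(Du)=\beta\cdot Du+f$ with $|\beta|,|f|\le M$. The interior $W^{1,2}_q$ estimates [20, Chapter IV] then give equicontinuity of $u^g$ and $Du^g$ on compact subsets of $Q$. This proves (ii). For locally Lipschitz $g$, existence follows from these bounds applied to $\overline g_m$, and from the Schauder estimates.

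Itô's formula, localized inside $Q$, gives the BSDE. Applied to $|Y|^2$, it bounds $Z$ in $\mathcal H^2$ uniformly over $\mathcal G_M$.

In (iii), put $u_n=u^{g_n}$. Then $Du_n\to Du$ locally uniformly and $g_n(Du_n)\rightharpoonup u_t-\frac12\Delta u$ in $L^2_{\rm loc}$. Hence Fatou's lemma gives (2.4). Itô's formula for $|Y^n-Y^k|^2$ gives
$$E\int_0^\tau|Z^n_s-Z^k_s|^2ds\le C\|u_n-u_k\|_\infty,$$
so the pairs converge. Finally, (2.2) follows from the Itô–Krylov formula [19, Section 2.10], again by localization. $\Box$

**Lemma 2.3** *Let $g$ satisfy (A1). Then $u^{\overline g_m}$ and $u^{\underline g_m}$ converge uniformly to functions $\overline u\ge\underline u$. The associated pairs $(\overline Y,\overline Z)$ and $(\underline Y,\underline Z)$ are Filippov solutions, and every Filippov solution satisfies $\underline Y\le Y\le\overline Y$.*

*Proof.* Both sequences are monotone, so they converge uniformly by Lemma 2.2(ii). Lemma 2.2(iii) applies to both with $a=g_*$ and $b=g^*$. For any Filippov solution, $\underline g_m(Z)\le\theta\le\overline g_m(Z)$. The comparison theorem for Lipschitz BSDEs [10, Theorem 2.2] therefore places $Y$ between the solutions for $\underline g_m$ and $\overline g_m$. Let $m\to\infty$. $\Box$

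## 3 Relaxed generators and profiles

In this section and the next, $d=1$.

**Definition 3.1** A *relaxed generator* is a triple $\gamma=(a,b,\mu)$ with the following properties. The functions $a\le b$ have linear growth, $a$ is lower semicontinuous and $b$ is upper semicontinuous. The measurable family $(\mu_p)_{p\in\mathbf R}$, defined up to null sets, consists of probability measures with $\mu_p([a(p),b(p)])=1$.

A sequence of generators $g_n$ *converges* to $\gamma$ if:

- (C1). For every $f\in C_b(\mathbf R)$, $f(g_n)$ converges weakly$^*$ in $L^\infty(\mathbf R)$ to $p\mapsto\int f\,d\mu_p$.
- (C2). Whenever $p_n\to p$, we have $a(p)\le\liminf g_n(p_n)$ and $\limsup g_n(p_n)\le b(p)$. For each $p$, each of the values $a(p)$ and $b(p)$ is the limit of $g_n(p_n)$ for some $p_n\to p$.

Thus $\mu$ is the Young measure of $g_n$, while $a$ and $-b$ are the $\Gamma$-limits of $g_n$ and $-g_n$.

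Fix a smooth probability density $\rho$ supported in the unit ball, and put $g_\varepsilon=g*\varepsilon^{-d}\rho(\cdot/\varepsilon)$.

**Lemma 3.2** *(i) Every sequence of generators has a subsequence converging to a relaxed generator. Every relaxed generator is the limit of a sequence of generators.*

*(ii) If $g$ satisfies (A1), then $g_\varepsilon\to\gamma_g:=(g_*,g^*,\delta_{g})$ as $\varepsilon\downarrow0$.*

*(iii) The sequences $\overline g_m$ and $\underline g_m$ converge. Their limits coincide if and only if (A2) holds, and then both equal $\gamma_g$.*

*Proof.* (i) The compactness theorems for Young measures [26] and for $\Gamma$-convergence [9, Theorem 8.5] give a subsequence satisfying (C1) and (C2). For a compact interval $I$ with rational endpoints, (C2) gives $\limsup_n\max_Ig_n\le\max_Ib$. Hence $\mu_p$ is carried by $(-\infty,\max_Ib]$ for a.e. $p\in I$. By upper semicontinuity, it is carried by $(-\infty,b(p)]$ for a.e. $p$. The same argument applies to $a$.

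Conversely, given $\gamma$, divide $\mathbf R$ into closed intervals $I$ of length $1/n$. On each $I$, take a function whose distribution under normalized Lebesgue measure is $n\int_I\mu_p\,dp$. Approximate it within $n^{-2}$ in $L^1(I)$ by a Lipschitz function which has range exactly $[\min_Ia,\max_Ib]$ and equals $a$ at the endpoints of $I$. These pieces form a generator $g_n$. Condition (C1) holds by construction, and (C2) follows from semicontinuity.

(ii) We have $g_\varepsilon\to g$ at Lebesgue points, which gives (C1). The inequalities in (C2) follow from the definition of the envelopes. Each neighbourhood of $p$ contains Lebesgue points where $g$ is close to $g^*(p)$, and others where it is close to $g_*(p)$. A diagonal argument completes (C2).

(iii) Since $\overline g_m\downarrow g^*$, its limit has $\mu=\delta_{g^*}$ and $b=g^*$, and $a$ is the lower semicontinuous envelope of $g^*$. The limit of $\underline g_m$ is described symmetrically and has $\mu=\delta_{g_*}$. If (A2) fails, the two measures differ.

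Suppose that (A2) holds. The lower envelope of $g^*$ is at least $g_*$, because $g_*$ is lower semicontinuous. It is at most $g_*$, because $g^*=g$ a.e. So the first limit is $\gamma_g$, and similarly for the second. $\Box$

Fix a relaxed generator $\gamma$, and set
$$L(p,c)=\int\frac{\mu_p(dr)}{2|c-r|}\in(0,\infty].$$
For $g_n\in\mathcal G_M$, the function $ct+\psi(x)$ solves (1.1) when
$$\tfrac12\psi''+g_n(\psi')=c.\tag{3.1}$$
The next definition describes the limits of such $\psi$.

**Definition 3.3** A function $\psi\in C^1(I)$, where $I$ is a compact interval, is a *$c$-profile* if the following holds for all $x<y$ in $I$. Put $p=\psi'(x)$ and $q=\psi'(y)$, and let $J$ be the closed interval with endpoints $p,q$.

- (P1). If $p<q$, then $b\le c$ on $(p,q)$. If $q<p$, then $a\ge c$ on $(q,p)$.
- (P2). $\int_JL(r,c)\,dr\le y-x$, with equality if $b<c$ on $J$ or if $a>c$ on $J$.

A $c$-profile is *rigid* if no other $c$-profile on $I$ has the same endpoint values.

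By (P2), an affine $c$-profile of slope $p$ satisfies $a(p)\le c\le b(p)$.

**Lemma 3.4** *Let $g_n\to\gamma$. Fix $c$, $I$ and two endpoint values. Then (3.1) has a solution $\psi_n$ with these values. The sequence $\psi_n$ is relatively compact in $C^1(I)$. Each limit $\psi$ is a $c$-profile and satisfies $|\psi''|\le2|c|+2M(1+|\psi'|)$.*

*Proof.* By Gronwall's inequality, the values of $1+|\psi_n'|$ at any two points of $I$ are comparable, uniformly in $n$. Hence the value at the right endpoint tends to $\pm\infty$ with the initial slope, and shooting gives existence. The same bound and the mean value theorem give compactness. The bound on $\psi''$ passes to the limit.

The function $\psi_n'$ solves an autonomous scalar ODE, so it is constant or strictly monotone. Let $J_n$ be the interval with endpoints $\psi_n'(x),\psi_n'(y)$. In the strictly monotone case,
$$y-x=\int_{J_n}\frac{dr}{2|c-g_n(r)|}.\tag{3.2}$$
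If $p<q$, then $g_n<c$ on $J_n$ for large $n$, and (C2) gives $b\le c$ on $(p,q)$. The case $q<p$ is symmetric. This proves (P1).

In (3.2), replace $|c-g_n|$ by $|c-g_n|\vee\delta$, apply (C1), and let $\delta\downarrow0$. This gives the inequality in (P2), which is trivial when $p=q$. If $b<c$ on $J$, or $a>c$ on $J$, then by (C2), $|c-g_n|$ is bounded away from zero on $J_n$ for large $n$. In that case (3.2) holds and passes to the limit as an equality. $\Box$

**Lemma 3.5** *Let $\psi$ be a $c$-profile and $\tilde\psi$ a $\tilde c$-profile on $I$, with $c>\tilde c$.*

*(i) The maximum of $\psi-\tilde\psi$ is attained at an endpoint of $I$.*

*(ii) If $\psi-\tilde\psi$ is constant, then $\psi$ is affine.*

*Proof.* Put $v=\psi'$ and $\tilde v=\tilde\psi'$.

(i) Otherwise there are $x<y$ with $v(x)>\tilde v(x)$ and $v(y)<\tilde v(y)$. We consider three cases.

Suppose that $v(x)\le v(y)$. Then $J=[v(x),v(y)]$ lies in $(\tilde v(x),\tilde v(y))$, where $b\le\tilde c<c$ by (P1). Thus (P2) gives the contradiction
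$$y-x=\int_JL(r,c)\,dr\le\int_JL(r,\tilde c)\,dr<\int_{\tilde v(x)}^{\tilde v(y)}L(r,\tilde c)\,dr\le y-x.$$

Suppose that $\tilde v(y)\le\tilde v(x)$. Then $J=[\tilde v(y),\tilde v(x)]$ lies in $(v(y),v(x))$, where $a\ge c>\tilde c$. The same computation applies with the two profiles exchanged.

In the remaining case, the intervals $(v(y),v(x))$ and $(\tilde v(x),\tilde v(y))$ are nonempty and intersect. At a common point, (P1) gives $c\le a\le b\le\tilde c$, which is impossible.

(ii) Now $v=\tilde v$. If $v$ increases between two points, choose between them $x<y$ such that $J=[v(x),v(y)]$ is nondegenerate and lies strictly between the two values. Then $b\le\tilde c$ on $J$, and
$$y-x=\int_JL(r,c)\,dr<\int_JL(r,\tilde c)\,dr\le y-x.$$
A decrease of $v$ is excluded in the same way. $\Box$

**Corollary 3.6** *For a given interval and given endpoint values, a $c$-profile exists for every $c$. It is rigid for all but countably many $c$.*

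*Proof.* Existence follows from Lemmas 3.2(i) and 3.4. By Lemma 3.5(i), profiles with the given endpoint values decrease as $c$ increases. Thus, at each rational $x$, two $c$-profiles can differ for only countably many $c$. $\Box$

## 4 Comparison theorem for relaxed generators

**Definition 4.1** A function $u\in C(\bar Q)$ is a *$\gamma$-subsolution* if the following holds for every rectangle $R=[t_1,t_2]\times I\subset\bar Q$, every $c$, and every rigid $c$-profile $\psi$ on $I$: the maximum of $u(t,x)-\psi(x)-ct$ over $R$ is attained on $\partial_pR$. We define *$\gamma$-supersolutions* by using minima. A *$\gamma$-solution* is a function with both properties.

These notions are preserved by restriction, translation and addition of constants.

**Lemma 4.2** *Let $g_n\to\gamma$, and let $u_n\in C(\bar Q)\cap C^{1,2}(Q)$ solve (1.1) with generator $g_n$. If $u_n\to u$ uniformly, then $u$ is a $\gamma$-solution.*

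*Proof.* Let $\psi$ be a rigid $c$-profile, and let $\psi_n$ solve (3.1) with the same endpoint values. By Lemma 3.4 and rigidity, $\psi_n\to\psi$. The maximum and the minimum of $u_n-\psi_n-ct$ over $R$ are attained on $\partial_pR$. Let $n\to\infty$. $\Box$

**Lemma 4.3** *Let $u$ be a $\gamma$-subsolution, $\psi$ a rigid $c$-profile on $I\subset\bar D$, and $\zeta\in C^1[0,T]$. Suppose that the maximum of $u-\psi(x)-\zeta(t)$ over $[0,T]\times I$ is attained at $(s,y)$ with $s>0$, and is not attained on $[0,T]\times\partial I$. Then $\zeta'(s)\le c$. For a supersolution and a minimum, the conclusion is $\zeta'(s)\ge c$.*

*Proof.* If $\zeta'(s)>c$, then $\zeta(t)-ct$ is strictly increasing on some $[s-\delta,s]$. Therefore
$$u-\psi-ct=(u-\psi-\zeta)+(\zeta-ct)$$
is larger at $(s,y)$ than anywhere on the parabolic boundary of $[s-\delta,s]\times I$. This contradicts Definition 4.1. The other case is symmetric. $\Box$

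**Theorem 4.4** *Let $u$ be a $\gamma$-subsolution and $w$ a $\gamma$-supersolution. If $u\le w$ on $\partial_pQ$, then $u\le w$ on $\bar Q$.*

*Proof.* Suppose that $\max(u-w)=3\sigma>0$. We divide the proof into five steps.

**Step I. Choice of a time.** We use sup- and inf-convolutions (see [7]) in the time variable:
$$U(t,x)=\max_{s\in[0,T]}\Big\{u(s,x)-\frac{(s-t)^2}{2\eta}\Big\},\qquad W(t,x)=\min_{s\in[0,T]}\Big\{w(s,x)+\frac{(s-t)^2}{2\eta}\Big\}.$$
All optimizers satisfy $|s-t|\le C\sqrt\eta$, and $U\to u$, $W\to w$ uniformly as $\eta\downarrow0$. Fix $\eta$ so small that $U-W<\sigma$ when $x\in\partial D$ or $t\le C\sqrt\eta$. The function $\Lambda(t)=\max_x(U-W)(t,x)$ is Lipschitz, starts below $\sigma$, and reaches $3\sigma$. Hence
$$\Lambda(t)>\sigma,\qquad\Lambda'(t)>0\tag{4.1}$$
on a set of times of positive measure.

Define the exceptional slopes by
$$\mathcal E=\Big\{p:\ a(p)<\liminf_{r\uparrow p}a(r)\ \text{ or }\ b(p)>\limsup_{r\downarrow p}b(r)\Big\}.$$
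Each $p\in\mathcal E$ is isolated on one side in a set $\{a<c\}$ or $\{b>c\}$ with $c$ rational. So $\mathcal E$ is countable. For $p\in\mathcal E$ and rational $x,y\in D$, let
$$S(p,x,y)=\{t:\ U(t,y)-U(t,x)=p(y-x)\}.$$
These sets have only countably many isolated points altogether. We fix $t\in(0,T)$ which satisfies (4.1) and is not one of these isolated points. From now on we often omit $t$ from $U$, $W$ and $\Lambda$. All optimizers at time $t$ are positive, and the compact set $\mathcal K=\{x:U(x)-W(x)=\Lambda\}$ lies in $D$.

Let $h(x)$ be the smallest value of $(s-t)/\eta$ over the maximizers in $U(x)$. Let $k(x)$ be the largest value of $(t-s)/\eta$ over the minimizers in $W(x)$. Then $h$ is lower semicontinuous and $k$ is upper semicontinuous.

If $x\in\mathcal K$, and $s,\tilde s$ are optimizers for $U(x),W(x)$, then the function
$$t'\mapsto u(s,x)-w(\tilde s,x)-\frac{(s-t')^2+(\tilde s-t')^2}{2\eta}$$
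touches $\Lambda(\cdot)$ from below at $t$. Thus $(s-t)/\eta-(t-\tilde s)/\eta=\Lambda'(t)$, and both optimizers are unique. Consequently,
$$h-k=\Lambda'(t)>0\quad\text{and}\quad\partial_tU(t,\cdot)=h\qquad\text{on }\mathcal K.\tag{4.2}$$
In particular, the restriction of $h$ to $\mathcal K$ is continuous.

**Step II. Comparison on good intervals.** Call a nondegenerate compact interval $I\subset\bar D$ *good* if $k_I:=\max_Ik<h_I:=\min_Ih$. By (4.2), every point of $\mathcal K$ has a good neighbourhood.

On a good interval choose $k_I<\tilde c<c<h_I$. Let $\psi$ be a $c$-profile agreeing with $U$ on $\partial I$, and $\tilde\psi$ a $\tilde c$-profile agreeing with $W$ on $\partial I$. By Corollary 3.6, both are rigid if $c$ and $\tilde c$ avoid a countable set, which we always assume. We claim that
$$U\le\psi,\qquad W\ge\tilde\psi\qquad\text{on }I.\tag{4.3}$$
If $U-\psi$ has a positive maximum at $y$, let $s$ be a maximizer in $U(y)$. Lemma 4.3 applies at $(s,y)$ with $\zeta(s')=(s'-t)^2/(2\eta)$. It gives $h(y)\le(s-t)/\eta\le c$, a contradiction. The second inequality follows by using $-\zeta$. By Lemma 3.5(i), we obtain
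$$U-W\le\psi-\tilde\psi\le\max_{\partial I}(U-W)\qquad\text{on }I.\tag{4.4}$$

Let $K=[\alpha,\beta]$ be a connected component of $\mathcal K$. If $h$ were constant on $K$, every sufficiently small interval neighbourhood of $K$ would be good. We could choose its endpoints outside $\mathcal K$, contrary to (4.4). Hence
$$\alpha<\beta,\quad\text{and }h\text{ is not constant on }K.\tag{4.5}$$

**Step III. $U$ is affine on $K$.** On a good interval $I\subset K$, (4.3) and (4.4) force $U=\psi=\tilde\psi+\Lambda$. By Lemma 3.5(ii), $U$ is affine on $I$. Thus $U$ agrees on all of $K$ with an affine function $\ell$, of slope $p$ say.

The affine profiles just obtained give $a(p)\le\tilde c<c\le b(p)$. Since $\tilde c$ and $c$ may be taken arbitrarily close to $k_I$ and $h_I$,
$$a(p)\le k_I<h_I\le b(p)\qquad\text{for every good }I\subset K.\tag{4.6}$$

**Step IV. The slope $p$ is exceptional.** Choose a good interval $I=[x_1,x_2]$ with $\alpha<x_1<\beta<x_2$ and $x_2\notin\mathcal K$. Take $c,\tilde c,\psi,\tilde\psi$ as in Step II. Applying (4.6) to $[x_1,\beta]$ gives $a(p)<\tilde c<c<b(p)$. Since $U(x_2)<W(x_2)+\Lambda$, at least one of the following cases occurs.

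First, suppose that $U(x_2)<\ell(x_2)$. By (4.3), $\psi\ge\ell$ on $[x_1,\beta]$, with equality at $x_1$. Thus $\psi'(x_1)\ge p$, while $\psi'(y)<p$ for some $y>x_1$. By (P1), $a\ge c>a(p)$ on $(\psi'(y),p)$.

Second, suppose that $W(x_2)+\Lambda>\ell(x_2)$. In the same way, $\tilde\psi'(x_1)\le p<\tilde\psi'(y)$ for some $y>x_1$. By (P1), $b\le\tilde c<b(p)$ on $(p,\tilde\psi'(y))$.

In both cases $p\in\mathcal E$.

**Step V. Conclusion.** Let $x,y\in K$ be rational. Then $t\in S(p,x,y)$, and $t$ is not isolated in this set. By (4.2), $U(\cdot,y)-U(\cdot,x)$ is differentiable at $t$ with derivative $h(y)-h(x)$. This function is constant on $S(p,x,y)$, so $h(x)=h(y)$. By continuity, $h$ is constant on $K$, which contradicts (4.5). $\Box$

## 5 Limits of BSDEs

We keep $d=1$ until Theorem 5.4. The following explicit solutions will be useful.

**Lemma 5.1** *Let $J$ be a nondegenerate compact interval on which $b<c$ (resp. $a>c$), and put $l=\int_JL(r,c)\,dr$. Let $\psi\in C^1[0,l]$ be such that $\psi'$ increases (resp. decreases) through $J$ and*
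$$|y-x|=\Big|\int_{\psi'(x)}^{\psi'(y)}L(r,c)\,dr\Big|.$$
*Then $ct+\psi(x)$ is a $\gamma$-solution.*

*Proof.* Take $g_n\to\gamma$, and solve (3.1) with the initial value and slope of $\psi$. On a neighbourhood of $J$, $|c-g_n|$ is bounded away from zero for large $n$. By (C1), the primitives of $1/(2|c-g_n|)$ converge uniformly there to the strictly increasing primitive of $L(\cdot,c)$. Their inverses converge as well, so (3.2) gives $\psi_n\to\psi$ in $C^1$. Apply Lemma 4.2. $\Box$

For a.e. $p$, define
$$F(p,\Gamma)=\begin{cases}\inf\{c>b(p):L(p,c)<1/\Gamma\},&\Gamma>0,\\ \sup\{c<a(p):L(p,c)<1/|\Gamma|\},&\Gamma<0.\end{cases}$$
If $u\in W^{1,2}_{q,\rm loc}$ and $N$ is a null set, then $u_{xx}=0$ a.e. on $\{u_x\in N\}$. Hence $F(u_x,u_{xx})$ is well defined a.e. on $\{u_{xx}\ne0\}$.

**Theorem 5.2** *Let $d=1$.*

*(i) For every relaxed generator $\gamma$ and all data, there is a unique $\gamma$-solution $u^\gamma$ equal to $\varphi$ on $\partial_pQ$.*

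*(ii) For a sequence of generators $g_n$, the solutions $u^{g_n}$ converge uniformly for all data if and only if $g_n$ converges to a relaxed generator $\gamma$. In that case the limit is $u^\gamma$, and the solutions of the BSDEs converge in $\mathcal S^2\times\mathcal H^2$.*

*(iii) The function $u=u^\gamma$ belongs to $W^{1,2}_{q,\rm loc}(Q)$ for all $q<\infty$. Almost everywhere,*
$$u_t=F(u_x,u_{xx})\ \text{ if }u_{xx}\ne0,\qquad a(u_x)\le u_t\le b(u_x)\ \text{ if }u_{xx}=0.\tag{5.1}$$

*Proof.* Let $g_n\to\gamma$. By Lemmas 2.2 and 4.2, the sequence $u^{g_n}$ is relatively compact and all its limits are $\gamma$-solutions. By Theorem 4.4, there is only one such solution. Together with Lemmas 3.2(i) and 2.2(iii), this proves (i) and the sufficiency in (ii).

For necessity, by compactness it is enough to show that two relaxed generators $\gamma,\hat\gamma$ with the same solutions for all data are equal. Let $J=[p_1,p_2]$ and $c>\max_J\hat b$. Take $\psi$ from Lemma 5.1 for $\hat\gamma$. Then $ct+\psi$ is also a $\gamma$-solution.

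Let $c_1>c$ be such that the $c_1$-profile $\psi_1$ for $\gamma$ with the endpoint values of $\psi$ is rigid. Lemma 4.3, with $\zeta(t)=ct$, shows that $\psi-\psi_1$ has no negative minimum. Thus $\psi_1\le\psi$, so $\psi_1'(0)\le p_1$ and $\psi_1'(l)\ge p_2$. By (P1) and (P2),
$$b\le c_1\ \text{ on }(p_1,p_2),\qquad\int_JL(r,c_1)\,dr\le l=\int_J\hat L(r,c)\,dr.$$
Let $c_1\downarrow c$. Shrinking $J$ around a point gives $b\le\hat b$. By symmetry $b=\hat b$, and similarly $a=\hat a$. The integral inequality and its symmetric version now show that, for a.e. $r$, we have $L(r,c)=\hat L(r,c)$ for all rational $c>b(r)$. The Stieltjes transform determines a compactly supported measure, so $\mu=\hat\mu$.

We turn to (iii). The regularity and the second assertion in (5.1) follow from Lemma 2.2. For large $q$, functions in $W^{1,2}_{q,\rm loc}$ have a parabolic Taylor expansion a.e. (see [8]):
$$u=u_0+h(t-t_0)+p(x-x_0)+\tfrac12\Gamma(x-x_0)^2+o(|t-t_0|+|x-x_0|^2).$$
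Here $(h,p,\Gamma)$ are the values of $(u_t,u_x,u_{xx})$ at $(t_0,x_0)$. We treat $\Gamma>0$, the other case being symmetric. We may assume that $\mu_p$ is carried by $[a(p),b(p)]$, and that $p$ is a Lebesgue point of $L(\cdot,c)$ for every rational $c>b(p)$.

For such $c$, Lemma 5.1 provides a $\gamma$-solution with the expansion
$$P=u_0+c(t-t_0)+p(x-x_0)+\frac{(x-x_0)^2}{2L(p,c)}+o(|x-x_0|^2).$$
If $h>c$ and $L(p,c)<1/\Gamma$, then $u<P$ on the parabolic boundary of $[t_0-r^2,t_0]\times[x_0-r,x_0+r]$ for small $r$. Since $u=P$ at $(t_0,x_0)$, this contradicts Theorem 4.4. Likewise, $h<c$ and $L(p,c)>1/\Gamma$ cannot both hold. The function $L(p,\cdot)$ is continuous and strictly decreasing on $(b(p),\infty)$. Hence $h\le F(p,\Gamma)$, with equality if $F(p,\Gamma)>b(p)$.

It remains to show that $h\ge b(p)$. Otherwise fix $h<c_0<c_1<b(p)$. For small $r$, choose $c\in[c_0,c_1]$ and a rigid $c$-profile $\psi$ on $I=[x_0-r,x_0+r]$ with
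$$\psi(x_0\pm r)=u_0\pm pr+\tfrac14\Gamma r^2.$$
By (P1), $\psi'$ cannot pass from below $p$ to above $p$. Therefore $\psi(x_0)\ge u_0+\frac14\Gamma r^2$. By Lemma 3.4, $\psi\le u_0+p(x-x_0)+Cr^2$, with $C$ independent of $r$.

Fix $N$ with $N(c_0-h)>C$. For small $r$, the function $u-\psi-c(t-t_0)$ is positive on the parabolic boundary of $[t_0-Nr^2,t_0]\times I$ and negative at $(t_0,x_0)$. This contradicts Definition 4.1. $\Box$

**Corollary 5.3** *Let $d=1$ and let $g$ satisfy (A1). For all data, the solutions of the BSDEs $(g_\varepsilon,\xi,\tau)$ converge in $\mathcal S^2\times\mathcal H^2$ as $\varepsilon\downarrow0$. The limit does not depend on $\rho$. It is a Filippov solution, associated with a function $u$ satisfying, a.e. on the indicated sets,*
$$u_t=\max\{\tfrac12u_{xx}+g(u_x),\,g^*(u_x)\}\quad\text{on }\{u_{xx}>0\},$$
$$u_t=\min\{\tfrac12u_{xx}+g(u_x),\,g_*(u_x)\}\quad\text{on }\{u_{xx}<0\}.$$

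*Proof.* Apply Lemma 3.2(ii) and Theorem 5.2, with $L(p,c)=1/(2|c-g(p)|)$. $\Box$

For $g_n(z)=\cos(nz)$, the limit has $a=-1$, $b=1$, and $\mu_p$ equal to the arcsine law. Thus $L(p,c)=1/(2\sqrt{c^2-1})$ for $|c|>1$, and (5.1) gives the equation displayed in the Introduction.

Periodic oscillations can be treated in every dimension. Let $H:\mathbf R^d\to\mathbf R$ be Lipschitz and $\mathbf Z^d$-periodic. For an invertible symmetric matrix $A$, consider the cell problem
$$\tfrac12\Delta\Psi_A+H(D\Psi_A)=F_H(A),\qquad\Psi_A(y)=\tfrac12y\cdot Ay+\chi(y),\tag{5.2}$$
where $\chi\in C^2$ is periodic with respect to $A^{-1}\mathbf Z^d$ and $F_H(A)$ is a constant.

This problem has a solution. Indeed, send $\chi$ to the periodic mean-zero solution $\tilde\chi$ of $\frac12\Delta\tilde\chi=-H(Ay+D\chi)+\text{const}$. This map is continuous on the periodic $C^1$ functions and has relatively compact range. Schauder's theorem gives a fixed point, which is $C^2$ by elliptic regularity.

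The maximum principle shows that $F_H(A)$ is unique. Averaging (5.2) gives
$$\min H\le F_H(A)-\tfrac12\operatorname{tr}A\le\max H.\tag{5.3}$$
If $A<A'$, then $\Psi_A-\Psi_{A'}$ attains a maximum, so $F_H(A)\le F_H(A')$. For any symmetric $A$, define
$$F^+(A)=\inf_{A'>A}F_H(A'),\qquad F^-(A)=\sup_{A'<A}F_H(A'),$$
where $A'$ is invertible. These functions are locally bounded, and are upper and lower semicontinuous respectively. Moreover,
$$F^+(A)\le F^-(A')\quad\text{whenever }A<A'.\tag{5.4}$$

**Theorem 5.4** *Let $d\ge1$. For all data, $u^{H(\cdot/\varepsilon)}$ converges uniformly as $\varepsilon\downarrow0$, and the solutions of the BSDEs converge in $\mathcal S^2\times\mathcal H^2$. The limit is the unique $u\in C(\bar Q)$ which equals $\varphi$ on $\partial_pQ$ and satisfies*
$$F^-(D^2u)\le u_t\le F^+(D^2u)$$
*in the viscosity sense. Furthermore, $F^+(0)=\max H$ and $F^-(0)=\min H$.*

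*Proof.* We use Evans' perturbed test function method [11]. For invertible $A$, set
$$P=u_0+F_H(A)(t-t_0)+p\cdot(x-x_0)+\tfrac12(x-x_0)\cdot A(x-x_0).$$
By (5.2), the function $P+\varepsilon^2\chi\big((x-x_0+A^{-1}p)/\varepsilon\big)$ solves (1.1) with generator $H(\cdot/\varepsilon)$. Hence every subsequential limit $u$ satisfies the comparison principle against $P$ on cylinders.

Let a smooth function touch $u$ from above at $(t_0,x_0)$, with value $u_0$ and derivatives $(h,p,A_0)$. Suppose that $A>A_0$ and $h>F_H(A)$. Then $u<P$ on the parabolic boundary of a small backward cylinder, although equality holds at $(t_0,x_0)$. This is impossible, so $h\le F^+(A_0)$. The supersolution inequality is symmetric.

For uniqueness, suppose that $u,w$ are two solutions with $u>w$ somewhere. For small $\sigma>0$, the function $u-w+\sigma|x|^2-\sigma/(T-t)$ has an interior maximum exceeding its values on $\partial_pQ$. Double the space variable and apply the parabolic theorem on sums [7, Theorem 8.3]. We obtain a limiting superjet $(h,p,A)$ of $u$ and a limiting subjet $(k,p',A')$ of $w$ such that $h>k$ and $A+2\sigma I\le A'$. By (5.4),
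$$h\le F^+(A)\le F^-(A')\le k,$$
a contradiction. Convergence now follows from Lemma 2.2.

Finally, if $A>0$, then $\Psi_A(y)-p\cdot y$ attains a minimum for every $p$. Thus $F_H(A)\ge\max H$. Together with (5.3), this gives $F^+(0)=\max H$. The formula for $F^-(0)$ is proved in the same way. $\Box$

## 6 Uniqueness of Filippov solutions

We can now prove the main result.

**Theorem 6.1** *Let $d=1$ and let $g$ satisfy (A1). For all data and all $x\in D$, the BSDE $(g,\xi,\tau)$ has a Filippov solution. This solution is unique for all data and all $x\in D$ if and only if $g$ satisfies (A2).*

*Proof.* Existence is contained in Lemma 2.3. Let $\overline\gamma$ and $\underline\gamma$ be the limits of $\overline g_m$ and $\underline g_m$. By Theorem 5.2, $\overline u=u^{\overline\gamma}$ and $\underline u=u^{\underline\gamma}$.

If (A2) holds, then $\overline\gamma=\underline\gamma$ by Lemma 3.2(iii). Hence $\overline u=\underline u$, and Lemma 2.3 shows that $Y$ is unique. Its martingale part determines $Z$.

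If (A2) fails, then $\overline\gamma\ne\underline\gamma$. The proof of Theorem 5.2(ii) shows that $\overline u(t,x)\ne\underline u(t,x)$ for some data and some $(t,x)\in Q$. With horizon $t$ and starting point $x$, Lemma 2.3 gives two different Filippov solutions. $\Box$

The theorem extends to a deterministic horizon if the slopes of the payoff at infinity avoid the discontinuities of $g$.

**Corollary 6.2** *Let $d=1$ and let $g$ satisfy (A1) and (A2). Let $\varphi:\mathbf R\to\mathbf R$ be Lipschitz, with $\varphi'(x)\to p_\pm$ as $x\to\pm\infty$, and suppose that $g_*(p_\pm)=g^*(p_\pm)$. Then the BSDE $(g,\varphi(x+B_T),T)$ has a unique Filippov solution.*

*Proof.* Let $u^0(t,x)=E\varphi(x+B_t)$. The solutions $\overline u_m,\underline u_m$ of the Cauchy problems for $\overline g_m,\underline g_m$ have slopes bounded by $\operatorname{Lip}\varphi$. They therefore differ from $u^0$ by at most $Ct$, where $C=M(1+\operatorname{Lip}\varphi)$. The proofs of Lemmas 2.2 and 2.3 apply with locally uniform convergence, and give extremal Filippov solutions associated with $\overline u\ge\underline u$. By Lemmas 3.2(iii) and 4.2, both functions are $\gamma_g$-solutions on bounded rectangles.

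Fix $\varepsilon>0$. Choose $m$ and $\delta>0$ so that $\overline g_m\le g^*(p_+)+\varepsilon$ on $[p_+-2\delta,p_++2\delta]$. Choose $R$ so that $|u^0_x-p_+|\le\delta$ on $(0,T]\times[R,\infty)$. Put $\beta(x)=2CTe^{-\lambda(x-R)}$, with $\lambda>0$ so small that $|\beta'|\le\delta$ and $\frac12\beta''\le\varepsilon$ on $[R,\infty)$. Then
$$u^0+(g^*(p_+)+2\varepsilon)t+\beta$$
is a supersolution for $\overline g_m$ on this half-line. It dominates $\overline u_m$ on the parabolic boundary and differs from it by a bounded function. By the maximum principle it dominates $\overline u_m$, and hence $\overline u$.

A symmetric barrier bounds $\underline u$ from below. Since $g_*(p_+)=g^*(p_+)$, we get $\limsup_{x\to\infty}\sup_t(\overline u-\underline u)\le4\varepsilon T$. The same holds at $-\infty$. Apply Theorem 4.4 on $(-n,n)$, then let $n\to\infty$ and $\varepsilon\downarrow0$. This gives $\overline u=\underline u$. $\Box$

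The restriction to dimension one cannot be removed from Theorem 6.1 or Corollary 5.3.

**Proposition 6.3** *Let $d\ge2$.*

*(i) There is a bounded generator, smooth except at one point, for which the Filippov solution is not unique for some data.*

*(ii) There is an a.e. continuous $g$ with values in $\{0,1\}$ for which $u^{g_\varepsilon}$ does not converge for some data.*

*Proof.* Write $z=(z_1,z')$, $V_0=\{z'=0\}$ and $V_1=\{z_1=0\}$. Take $D$ to be the unit ball, $T=1$, and
$$\varphi(t,x)=\kappa(x_1^2+t),\qquad\kappa=\frac1{d+1}.$$
Let $f\in\mathcal G_M$ and $\delta\ge0$. If $f\le\delta$ on $V_0$, then $\varphi+\delta t$ is a supersolution of (1.1) with generator $f$. If $f\ge1-\delta$ on $V_1$, then $-\kappa|x'|^2+(2\kappa-\delta)t$ is a subsolution, and it is at most $\varphi$ on $\partial_pQ$. Therefore
$$f\le\delta\text{ on }V_0\ \Longrightarrow\ u^f(1,0)\le\kappa+\delta,\qquad f\ge1-\delta\text{ on }V_1\ \Longrightarrow\ u^f(1,0)\ge2\kappa-\delta.\tag{6.1}$$

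(i) Let $g(z)=|z'|^2/|z|^2$ for $z\ne0$, and $g(0)=0$. Then $\underline g_m\le0$ on $V_0$ and $\overline g_m\ge1$ on $V_1$. By (6.1), $\underline u(1,0)\le\kappa<2\kappa\le\overline u(1,0)$. Apply Lemma 2.3.

(ii) For $j\ge1$, put $r_j=2^{-j^2}$ and $N_j=\{z:\operatorname{dist}(z,V_{j\bmod2})<r_j\}$. Set $g(z)=1$ if there is a largest $j$ with $z\in N_j$ and this $j$ is odd. Set $g(z)=0$ otherwise. Then $g$ is locally constant outside the null set $V_0\cup V_1\cup\bigcup_j\partial N_j$.

Let $z\in V_{j\bmod2}$. On the ball of radius $r_j$ about $z$, we have $g=j\bmod2$, except possibly within distance $r_{j+1}$ of $V_0\cup V_1$. The exceptional part has relative measure $O(r_{j+1}/r_j)$. Thus $g_{r_j}\to0$ uniformly on $V_0$ along even $j$, and $g_{r_j}\to1$ uniformly on $V_1$ along odd $j$. By (6.1), $u^{g_{r_j}}(1,0)$ does not converge. $\Box$

**Remark 6.4**

(i) If $g_*\le g\le g^*$ everywhere, every ordinary solution, with $\theta=g(Z)$, is a Filippov solution. Under (A2), Theorem 6.1 then also gives at most one ordinary solution. Conversely, under (A2) the Filippov solution has $\theta_s=g(Z_s)$ a.e. on $\{u_{xx}(T-s,X_s)\ne0\}$, by Corollary 5.3.

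(ii) The condition at $p_\pm$ in Corollary 6.2 cannot be omitted. For $\xi=pB_T$, every $c\in[g_*(p),g^*(p)]$ gives a Filippov solution $Y_t=pB_t+c(T-t)$.

(iii) Our proof uses the fact that the generator depends only on $z$ and that the terminal value is Markovian. We do not treat generators depending also on $(t,x,y)$, or general path-dependent terminal values.

## References

[1] E. Audusse, B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, Proc. Roy. Soc. Edinburgh A 135 (2005).

[2] K. Bahlali, M. Eddahbi, Y. Ouknine, Quadratic BSDE with $L^2$-terminal data: Krylov's estimate, Itô–Krylov's formula and existence results, Ann. Probab. 45 (2017).

[3] M. Bulíček, P. Gwiazda, J. Málek, A. Świerczewska-Gwiazda, On scalar hyperbolic conservation laws with a discontinuous flux, Math. Models Methods Appl. Sci. 21 (2011).

[4] J. Carrillo, Conservation laws with discontinuous flux functions and boundary condition, J. Evol. Equ. 3 (2003).

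[5] P. Cheridito, H. M. Soner, N. Touzi, N. Victoir, Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs, Comm. Pure Appl. Math. 60 (2007).

[6] M. G. Crandall, L. C. Evans, R. F. Gariepy, Optimal Lipschitz extensions and the infinity Laplacian, Calc. Var. Partial Differential Equations 13 (2001).

[7] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).

[8] M. G. Crandall, M. Kocan, A. Święch, $L^p$-theory for fully nonlinear uniformly parabolic equations, Comm. Partial Differential Equations 25 (2000).

[9] G. Dal Maso, An Introduction to $\Gamma$-Convergence, Birkhäuser, 1993.

[10] N. El Karoui, S. Peng, M. C. Quenez, Backward stochastic differential equations in finance, Math. Finance 7 (1997).

[11] L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh A 111 (1989).

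[12] A. F. Filippov, Differential Equations with Discontinuous Righthand Sides, Kluwer, 1988.

[13] N. Halidias, P. E. Kloeden, Comparison and existence theorems for backwards stochastic DE's with discontinuous generators, Electron. J. Differential Equations 2011, No. 110.

[14] S. Hamadène, R. Mu, Bang-bang-type Nash equilibrium point for Markovian nonzero-sum stochastic differential game, C. R. Math. Acad. Sci. Paris 352 (2014).

[15] G. Heyne, M. Kupper, C. Mainberger, Minimal supersolutions of BSDEs with lower semicontinuous generators, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014).

[16] H. Ishii, Degenerate parabolic PDEs with discontinuities and generalized evolutions of surfaces, Adv. Differential Equations 1 (1996).

[17] G. Jia, A generalized existence theorem of BSDEs, C. R. Math. Acad. Sci. Paris 342 (2006).

[18] G. Jia, A uniqueness theorem for the solution of backward stochastic differential equations, C. R. Math. Acad. Sci. Paris 346 (2008).

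[19] N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.

[20] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.

[21] J.-P. Lepeltier, J. San Martin, Backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 32 (1997).

[22] P. S. Morfe, P. E. Souganidis, Comparison principles for second-order elliptic/parabolic equations with discontinuities in the gradient compatible with Finsler norms, arXiv:2110.09377.

[23] I. Ohavi, Strong comparison principle for fully nonlinear partial differential equations with Hamiltonians discontinuous in all variables, arXiv:2606.14481.

[24] E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990).

[25] L. C. Piccinini, Homogeneization problems for ordinary differential equations, Rend. Circ. Mat. Palermo 27 (1978).

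[26] L. Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979.
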